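\documentclass{amsart}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\CH{{\mathcal H}}
\def\CM{{\mathcal M}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}

\begin{document}

\title[The maximal theorem for $h$-harmonic expansions]
{An elementary proof of the maximal theorem for $h$-harmonic expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu's maximal function for $h$-harmonic expansions on the unit sphere is shown
to be of weak type $(1,1)$, for every finite reflection group, by means of the
triangle inequality and a Vitali selection of spherical caps. No semigroup,
ergodic theorem or estimate of the weight function is used, and the constant
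is explicit. The theorems on almost everywhere summability on the sphere, the
ball and the simplex follow.
\end{abstract}

\maketitle

\section{Introduction}

For $d\ge1$, write $S^d$ and $B^{d+1}$ for the unit sphere and the closed unit
ball of $\RR^{d+1}$, and $d\omega$ for the surface measure on $S^d$. Fix a
finite reflection group $G$ of order $|G|$, a set $R_+$ of positive roots for
$G$, and a $G$-invariant multiplicity function $\kappa\ge0$. Put
$$
 h_\kappa(x)=\prod_{v\in R_+}|\langle x,v\rangle|^{\kappa_v},\qquad
 dm=a_\kappa h_\kappa^2\,d\omega,\qquad
 \lambda=\frac{d-1}{2}+\sum_{v\in R_+}\kappa_v,
$$
with $a_\kappa$ chosen so that $m(S^d)=1$. The measure $m$ is invariant under
$G$ and under $x\mapsto-x$, and its orthogonal polynomials are Dunkl's
$h$-harmonics (see \cite{DX}). The norm of $L^p(m)$ is written
$\|\cdot\|_{\kappa,p}$.

In \cite{X05}, Xu introduced a maximal function $\CM_\kappa f$ that controls
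the summation methods for $h$-harmonic expansions. His main theorem, on which
he based the almost everywhere convergence of these methods, is the inequality
\begin{equation}\label{eq:xu}
 \int_{\{\CM_\kappa f\ge\sigma\}}w_\sigma\,d\omega
   \le c\,\frac{\|f\|_{\kappa,1}}{\sigma},\qquad \sigma>0,
\end{equation}
for some function $w_\sigma$, depending on $f$ and $\sigma$, that is positive
on the domain of integration. Dai and Xu \cite{DaX} later proved the true weak
type inequality, in which $w_\sigma\,d\omega$ is replaced by $dm$. They bound
$\CM_\kappa f$ by the Poisson maximal function, subordinate the Poisson
semigroup to a heat semigroup, and apply the Hopf--Dunford--Schwartz ergodic
theorem. One can bypass the heat semigroup, but it is still the ergodic
theorem that supplies the weak type estimate. For $G=\ZZ_2^{d+1}$ they give a
second proof, which needs an explicit formula for the intertwining operator
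and two-sided estimates for the measure of a cap.

We give a direct proof of the true weak type inequality for every $G$. It
comes from one observation. The kernel that defines $\CM_\kappa f$ is the mass
that a positive measure gives to a solid cap, so it cannot decrease if the
center of the cap is moved by at most $s$ and the radius is increased by $s$.
Integration over the new center bounds the kernel, and for a suitable $s$ this
bound is exactly what Vitali's argument requires. The measure of a cap is
never estimated, and even the doubling property of $m$ is not needed. From
Dunkl theory we take only the two facts on which the definition of
$\CM_\kappa f$ already rests: the positivity of the intertwining operator and
the formula for the reproducing kernel.

The observation has predecessors in Dunkl analysis on Euclidean space.
Gallardo and Rejeb \cite{GR} compared generalized translates of characteristic
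functions of balls at nearby centers in their work on Harnack's inequality.
The closest work is that of Anker, Dziuba\'nski and Hejna
\cite[Section 3]{ADH}, where the idea of bounding a translated radial kernel
by comparing nearby values and integrating already appears. They use a smooth
profile, a gradient estimate near a point of maximum, and the doubling
property. Dziuba\'nski and Hejna \cite{DH} then dominated Euclidean maximal
operators by sums of Hardy--Littlewood maximal functions over an orbit; see
also \cite{Ab} for weak type estimates obtained from kernel bounds. What we
add is the form of the comparison given in Lemma \ref{lem:key}, on the sphere
and with a free radius, and its direct use in the covering argument.

Section 2 deals with the sphere. The proof of the main result consists of
Lemma \ref{lem:key} and Theorem \ref{thm:maximal}, and the convergence
theorems are derived after it by standard arguments. Sections 3 and 4 carry
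the results over to the ball and to the simplex.

\section{Weak type inequality and almost everywhere convergence on $S^d$}

\subsection{Background}
Let $V_\kappa$ be Dunkl's intertwining operator. It is a linear operator on
polynomials that preserves the homogeneous polynomials of each degree. Let
$\CH_n$ be the space of spherical $h$-harmonics of degree $n$. These spaces
are mutually orthogonal in $L^2(m)$, and their sum is the space of
polynomials on $S^d$. The two facts that we use are the following.

\smallskip
(A) (R\"osler \cite{Ros}) For each $y\in S^d$ there is a probability measure
$\rho_y$, supported in the convex hull of the orbit $Gy$, such that
$V_\kappa p(y)=\int p\,d\rho_y$ for all polynomials $p$.

\smallskip
(B) (Xu \cite{X97}) The reproducing kernel of $\CH_n$ in $L^2(m)$ is
$V_\kappa[Z_n(\langle x,\cdot\rangle)](y)$, where
$Z_n=\frac{n+\lambda}{\lambda}C_n^\lambda$ and $C_n^\lambda$ is the Gegenbauer
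polynomial. For $\lambda=0$, $Z_n$ is understood as a limit.

\smallskip
The integral in (A) defines $V_\kappa$ on bounded Borel functions. For a
bounded Borel function $q$ on $[-1,1]$, the kernel
$V_\kappa[q(\langle x,\cdot\rangle)](y)$ is Borel in $(x,y)$ by the monotone
class theorem, since it is a polynomial when $q$ is one. The convolution of
$f\in L^1(m)$ with $q$ is
$$
 (f\star q)(x)=\int_{S^d}f(y)\,V_\kappa[q(\langle x,\cdot\rangle)](y)\,dm(y).
$$

Let $d\Lambda(\theta)=c_\lambda(\sin\theta)^{2\lambda}d\theta$ be normalized
to have mass $1$ on $[0,\pi]$. Then
\begin{equation}\label{eq:mean}
 \int_{S^d}V_\kappa[q(\langle x,\cdot\rangle)](y)\,dm(x)
   =\int_0^\pi q(\cos\theta)\,d\Lambda(\theta),\qquad y\in S^d .
\end{equation}
Indeed, for $q=Z_n$ both sides equal $\delta_{n,0}$, by (B) and
orthogonality. Each side is the integral of $q$ against a probability measure
on $[-1,1]$, and such a measure is determined by its values on polynomials.
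The same reasoning applies to integration in $y$ with $x$ fixed.

We write $\Lambda(\theta)$ for the mass of $[0,\theta]$, so that
$\Lambda(\theta)=1$ for $\theta\ge\pi$. From $\sin2\phi\le2\sin\phi$ on
$[0,\pi/2]$ we get
\begin{equation}\label{eq:double}
 \Lambda(2\theta)\le2^{2\lambda+1}\Lambda(\theta),\qquad\theta>0 .
\end{equation}

\subsection{Maximal function}
For $x\in S^d$ and $z\in B^{d+1}$ put $d(x,z)=\arccos\langle x,z\rangle$. This
is the geodesic distance on $S^{d+1}$ between $(x,0)$ and
$(z,\sqrt{1-\|z\|^2})$. Hence
\begin{equation}\label{eq:triangle}
 d(u,z)\le d(u,x)+d(x,z),\qquad u,x\in S^d,\quad z\in B^{d+1}.
\end{equation}

\begin{defn}\label{defn:M}
For $x,y\in S^d$ and $\theta>0$, let
$K_\theta(x,y)=\rho_y\{z:d(x,z)\le\theta\}$. For $f\in L^1(m)$, let
$$
 f_\theta(x)=\frac1{\Lambda(\theta)}\int_{S^d}f(y)K_\theta(x,y)\,dm(y),
 \qquad \CM_\kappa f(x)=\sup_{0<\theta\le\pi}|f|_\theta(x).
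$$
\end{defn}

This is the maximal function of \cite{X05}. There the numerator of
$|f|_\theta$ is written $\int_0^\theta T_\phi^\kappa|f|\,d\Lambda(\phi)$,
where the means $T_\phi^\kappa$ are defined by the relation
$f\star q=\int_0^\pi T^\kappa_\phi f\,q(\cos\phi)\,d\Lambda(\phi)$, and the
choice $q=\chi_{[\cos\theta,1]}$ shows that the two expressions agree. Since
$|f|_\theta(x)$ is right continuous in $\theta$, the supremum can be taken
over a fixed countable set, so $\CM_\kappa f$ is Borel.

We denote a spherical cap and its orbit by
$$
 c(x,\theta)=\{y\in S^d:d(x,y)\le\theta\},\qquad
 O(x,\theta)=\bigcup_{g\in G}c(gx,\theta).
$$

\begin{lem}\label{lem:key}
For $x,y\in S^d$ and $\theta,s>0$,
$$
 m(c(x,s))\,K_\theta(x,y)\le\Lambda(\theta+s)\,\chi_{O(x,\theta)}(y).
$$
\end{lem}

\begin{proof}
If $y\notin O(x,\theta)$, then $\theta<\pi$ and
$\langle x,z\rangle<\cos\theta$ for all $z\in Gy$. The same then holds on the
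convex hull of $Gy$, so $K_\theta(x,y)=0$. For arbitrary $y$,
\eqref{eq:triangle} gives $K_\theta(x,y)\le K_{\theta+s}(u,y)$ whenever
$u\in c(x,s)$. Integrating in $u$ and using \eqref{eq:mean}, we obtain
\[
 m(c(x,s))\,K_\theta(x,y)\le\int_{S^d}K_{\theta+s}(u,y)\,dm(u)
  =\Lambda(\theta+s).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:maximal}
For $f\in L^1(m)$ and $\sigma>0$,
$$
 m\{x:\CM_\kappa f(x)\ge\sigma\}\le4^{2\lambda+1}|G|\,
   \frac{\|f\|_{\kappa,1}}{\sigma}.
$$
\end{thm}

\begin{proof}
Since $m$ is regular and the right side is continuous in $\sigma$, it is
enough to bound $m(E)$ for a compact set $E\subset\{\CM_\kappa f>\sigma\}$.
Cover $E$ by finitely many caps $c(x,\theta)$ with $|f|_\theta(x)>\sigma$. Go
through them in order of decreasing radius, and keep a cap if its orbit misses
the orbits of those already kept. This gives caps $c(x_j,\theta_j)$ whose
orbits $O_j$ are disjoint. The orbit of any cap $c(x,\theta)$ of the cover
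meets some $O_j$ with $\theta_j\ge\theta$, so that
$c(x,\theta)\subset c(gx_j,3\theta_j)$ for some $g\in G$. As $m$ is
$G$-invariant,
$$
 m(E)\le|G|\sum_jm(c(x_j,3\theta_j)).
$$
Now $|f|_{\theta_j}(x_j)>\sigma$, so Lemma \ref{lem:key} with $s=3\theta_j$,
followed by \eqref{eq:double}, gives
$$
 \sigma\,m(c(x_j,3\theta_j))
 \le\frac{\Lambda(4\theta_j)}{\Lambda(\theta_j)}\int_{O_j}|f|\,dm
 \le4^{2\lambda+1}\int_{O_j}|f|\,dm .
$$
The sets $O_j$ are disjoint, and summing over $j$ proves the theorem.
\end{proof}

In particular, \eqref{eq:xu} holds with a single function $w_\sigma$ for all
$f$ and $\sigma$, namely $a_\kappa h_\kappa^2$, redefined to be $1$ on the
null set where it vanishes. Since $\CM_\kappa f\le\|f\|_{\kappa,\infty}$,
Marcinkiewicz interpolation also shows that $\CM_\kappa$ is bounded on
$L^p(m)$ for $1<p\le\infty$.

The lemma has a pointwise consequence as well, which was proved in \cite{DaX}
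for $G=\ZZ_2^{d+1}$ with an unspecified constant. It is not used below.

\begin{cor}
Let $Mf(x)=\sup_{\theta>0} m(c(x,\theta))^{-1}\int_{c(x,\theta)}|f|\,dm$. Then
$$
 \CM_\kappa f(x)\le2^{2\lambda+1}\sum_{g\in G}Mf(gx),\qquad x\in S^d.
$$
\end{cor}

\begin{proof}
Take $s=\theta$ in Lemma \ref{lem:key}, and use \eqref{eq:double} and
$m(c(gx,\theta))=m(c(x,\theta))$.
\end{proof}

\subsection{Almost everywhere summability of $h$-harmonic expansions}
Let $q_r$ be bounded Borel functions on $[-1,1]$, indexed by a real or integer
parameter $r\to r_0$. We call $Q_rf=f\star q_r$ a \emph{summation method} if
$Q_rp\to p$ pointwise for every polynomial $p$. This is implied by the
standing assumption of \cite{X05} that $Q_rf\to f$ uniformly for continuous
$f$. It can be checked with the Funk--Hecke formula (\cite{X00})
\begin{equation}\label{eq:FH}
 Y\star q=\widehat q(j)\,Y,\quad Y\in\CH_j,\qquad\text{where}\quad
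 \widehat q(j)=\int_0^\pi q(\cos\theta)\frac{Z_j(\cos\theta)}{Z_j(1)}
   \,d\Lambda(\theta).
\end{equation}
Like \eqref{eq:mean}, this holds for $q=Z_n$ by (B), and hence for all $q$.
Thus $Q_r$ is a summation method exactly when $\widehat q_r(j)\to1$ for each
$j$.

\begin{thm}\label{thm:ae}
Let $\varphi_r:[0,\pi]\to[0,\infty)$ be nonincreasing, with
$\int_0^\pi\varphi_r\,d\Lambda\le A$ for all $r$. Let $f\in L^1(m)$ and
$x\in S^d$.
\begin{enumerate}
\item If $|q_r(\cos\theta)|\le\varphi_r(\theta)$, then
 $\sup_r|Q_rf(x)|\le A\,\CM_\kappa f(x)$.
\item If $|q_r(\cos\theta)|\le\varphi_r(\theta)+\varphi_r(\pi-\theta)$, then
 $$\sup_r|Q_rf(x)|\le A\,[\CM_\kappa f(x)+\CM_\kappa f(-x)].$$
\end{enumerate}
In both cases, if $Q_r$ is a summation method, then $Q_rf\to f$ almost
everywhere.
\end{thm}

\begin{proof}
Define a finite measure on $[0,\pi]$ by
\begin{equation}\label{eq:nu}
 \nu_x(I)=\int_{S^d}|f(y)|\,\rho_y\{z:d(x,z)\in I\}\,dm(y).
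\end{equation}
Then $|Q_rf(x)|\le\int|q_r(\cos\theta)|\,d\nu_x(\theta)$. We may suppose that
$\CM_\kappa f(x)<\infty$. The inequality
$\nu_x(I)\le\CM_\kappa f(x)\Lambda(I)$ holds by definition for $I=[0,\theta]$
with $\theta>0$, and by monotone limits for every interval containing $0$.
Each nonempty set $\{\varphi_r>t\}$ is such an interval, so
$$
 \int\varphi_r\,d\nu_x=\int_0^\infty\nu_x\{\varphi_r>t\}\,dt
 \le\CM_\kappa f(x)\int_0^\infty\Lambda\{\varphi_r>t\}\,dt
 \le A\,\CM_\kappa f(x).
$$
This proves (1). It also proves (2), because $d(-x,z)=\pi-d(x,z)$.

For a summation method and any polynomial $p$, it follows that
$$
 \limsup_{r\to r_0}|Q_rf(x)-f(x)|\le|(f-p)(x)|
   +A\,\CM_\kappa(f-p)(x)+A\,\CM_\kappa(f-p)(-x).
$$
By Theorem \ref{thm:maximal}, the set where the left side exceeds $\sigma>0$
has outer measure at most $c\,\|f-p\|_{\kappa,1}/\sigma$, with $c$
independent of $p$. Polynomials are dense in $L^1(m)$, so this set is null.
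\end{proof}

The means $f_\theta$, the Poisson integral and the de la Vall\'ee Poussin
means are the convolutions of $f$ with
$$
 \frac{\chi_{[\cos\theta,1]}(t)}{\Lambda(\theta)},\qquad
 \frac{1-r^2}{(1-2rt+r^2)^{\lambda+1}},\qquad b_n(1+t)^n,
$$
respectively, where $b_n$ is chosen so that constants are reproduced.

\begin{prop}\label{prop:positive}
For $f\in L^1(m)$, these three means converge to $f$ almost everywhere as
$\theta\to0$, $r\to1-$ and $n\to\infty$, respectively.
\end{prop}

\begin{proof}
Each kernel $q$ is nonnegative and nondecreasing, and the measures
$q(\cos\phi)\,d\Lambda(\phi)$ have mass $1$ and concentrate at $\phi=0$ in the
limit. Hence $\widehat q(j)\to1$, and Theorem \ref{thm:ae}(1) applies with
$\varphi(\phi)=q(\cos\phi)$ and $A=1$.
\end{proof}

For the Ces\`aro means we quote a classical estimate in one variable. Let
$\beta\ge-1/2$, let $p_j$ be the orthonormal polynomials for the probability
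measure on $[-1,1]$ proportional to $(1-t)^{\lambda-1/2}(1+t)^\beta dt$, and
let $k_n^\delta(t)$ be the $n$-th $(C,\delta)$ mean of the series
$\sum_jp_j(1)p_j(t)$. For $\lambda<\delta\le\lambda+1$, $n\ge1$ and
$0\le\theta\le\pi$,
\begin{equation}\label{eq:cesaro}
 |k_n^\delta(\cos\theta)|\le c\,n^{\lambda-\delta}
 \Big[(\theta+n^{-1})^{-\lambda-\delta-1}
   +(\pi-\theta+n^{-1})^{-\beta-1/2}\Big];
\end{equation}
see \cite{BC} and \cite[Appendix B]{DaXbook}.

\begin{prop}\label{prop:cesaro}
If $f\in L^1(m)$ and $\delta>\lambda$, then the $h$-harmonic expansion of $f$
is $(C,\delta)$ summable to $f$ almost everywhere.
\end{prop}

\begin{proof}
Ces\`aro summability persists when $\delta$ is increased, so we may assume
$\delta\le\lambda+1$. For $\beta=\lambda-1/2$ we have $p_j(1)p_j=Z_j$. By (B),
the means are then $f\star k_n^\delta$, and they converge on polynomials. By
\eqref{eq:cesaro}, the hypothesis of Theorem \ref{thm:ae}(2) holds with
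\begin{equation}\label{eq:phi}
 \varphi_n(\theta)=c\,n^{\lambda-\delta}(\theta+n^{-1})^{-\lambda-\delta-1}.
\end{equation}
Finally, $\int\varphi_n\,d\Lambda$ is at most a constant multiple of
\[
 n^{\lambda-\delta}\int_0^\infty(\theta+n^{-1})^{\lambda-\delta-1}d\theta
 =\frac1{\delta-\lambda}.\qedhere
\]
\end{proof}

\section{Weak type inequality and almost everywhere convergence on $B^d$}

From now on $G$ and $h_\kappa$ are given on $\RR^d$, and $\mu\ge0$. As in
\cite{X05}, we lift to $S^d$ with the weight
$h_\kappa(y_1,\ldots,y_d)|y_{d+1}|^\mu$, whose group is $G\times\ZZ_2$. The
symbols $m$, $\Lambda$ and $\star$ now refer to this weight, its maximal
function is written $\CM_{\kappa,\mu}$, and
$$
 \lambda=\frac{d-1}2+\mu+\sum_{v\in R_+}\kappa_v.
$$

Let $m_B$ be the probability measure on $B^d$ proportional to
$h_\kappa^2(x)(1-\|x\|^2)^{\mu-1/2}dx$. For $x\in B^d$ and $f\in L^1(m_B)$,
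put
$$
 X=(x,\sqrt{1-\|x\|^2}),\qquad F(y)=f(y_1,\ldots,y_d),\quad y\in S^d.
$$
On either hemisphere $d\omega=dx/\sqrt{1-\|x\|^2}$, and therefore
\begin{equation}\label{eq:liftB}
 m_B(E)=2\,m\{X:x\in E\},\qquad\|F\|_{L^1(m)}=\|f\|_{L^1(m_B)}.
\end{equation}

\begin{defn}
For $f\in L^1(m_B)$, let
$$
 (f\star^Bq)(x)=(F\star q)(X),\qquad
 \CM^B_{\kappa,\mu}f(x)=\CM_{\kappa,\mu}F(X).
$$
\end{defn}

Splitting the integral $F\star q$ over the two hemispheres gives the formula
by which $\star^B$ is defined in \cite{X05}. The choice
$q=\chi_{[\cos\theta,1]}$ then shows that the maximal functions agree too.

\begin{thm}\label{thm:ball}
For $f\in L^1(m_B)$ and $\sigma>0$,
$$
 m_B\{\CM^B_{\kappa,\mu}f\ge\sigma\}\le4^{2\lambda+2}|G|\,
   \frac{\|f\|_{L^1(m_B)}}\sigma .
$$
If $q_r$ is as in Theorem \ref{thm:ae}(1), then
$\sup_r|f\star^Bq_r|\le A\,\CM^B_{\kappa,\mu}f$ on $B^d$. If $q_r$ is as in
either part of that theorem and $\widehat q_r(j)\to1$ for each $j$, then
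$f\star^Bq_r\to f$ almost everywhere.
\end{thm}

\begin{proof}
Apply Theorems \ref{thm:maximal} and \ref{thm:ae} to $F$, restrict to the
upper hemisphere, and use \eqref{eq:liftB}.
\end{proof}

The function $f\star^BZ_n$ is the projection of $f$ onto the orthogonal
polynomials of degree $n$ for $m_B$ (\cite{X01a}). The kernels of the
summation methods are thus the same as on the sphere, and Propositions
\ref{prop:positive} and \ref{prop:cesaro} hold on $B^d$ with the present value
of $\lambda$.

\section{Weak type inequality and almost everywhere convergence on $T^d$}

Suppose in addition that $h_\kappa$ is even in each variable. Write
$|x|=x_1+\cdots+x_d$ and $T^d=\{x\in\RR^d:x_i\ge0,\ |x|\le1\}$. Let $m_T$ be
the probability measure on $T^d$ proportional to
$$
 h_\kappa^2(\sqrt{x_1},\ldots,\sqrt{x_d})\,(1-|x|)^{\mu-1/2}
  (x_1\cdots x_d)^{-1/2}\,dx .
$$
For $x\in T^d$ and $f\in L^1(m_T)$, we now put
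$$
 X=(\sqrt{x_1},\ldots,\sqrt{x_d},\sqrt{1-|x|}),\qquad
 F(y)=f(y_1^2,\ldots,y_d^2),\quad y\in S^d.
$$
The substitution $x_i=y_i^2$ on each orthant gives
\begin{equation}\label{eq:liftT}
 m_T(E)=2^{d+1}m\{X:x\in E\},\qquad\|F\|_{L^1(m)}=\|f\|_{L^1(m_T)}.
\end{equation}

\begin{defn}
For $f\in L^1(m_T)$, and with $\widetilde q(t)=q(2t^2-1)$, let
$$
 (f\star^Tq)(x)=(F\star\widetilde q\,)(X),\qquad
 \CM^T_{\kappa,\mu}f(x)=\CM_{\kappa,\mu}F(X).
$$
\end{defn}

The intertwining operator preserves homogeneity, so $\rho_{-y}$ is the image
of $\rho_y$ under $z\mapsto-z$. Since $F$ is even, the measure $\nu_X$ that
\eqref{eq:nu} associates with $F$ is symmetric about $\pi/2$. In other words
$\nu_{-X}=\nu_X$, and so
\begin{equation}\label{eq:even}
 \CM_{\kappa,\mu}F(-X)=\CM_{\kappa,\mu}F(X).
\end{equation}

The definitions again agree with those of \cite{X05}. For $\star^T$, split the
integral over the orthants. The maximal function is formed there from a
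translation $T_\theta|f|(x)$, symmetric about $\theta=\pi/2$, such that
$(|f|\star^Tq)(x)=\int_0^\pi T_\theta|f|(x)\,q(\cos2\theta)\,d\Lambda(\theta)$
for all $q$. As $\nu_X$ is symmetric too, this says that
$T_\theta|f|(x)\,d\Lambda(\theta)=d\nu_X(\theta)$.

\begin{thm}\label{thm:simplex}
For $f\in L^1(m_T)$ and $\sigma>0$,
$$
 m_T\{\CM^T_{\kappa,\mu}f\ge\sigma\}\le2^{d+2}\,4^{2\lambda+1}|G|\,
   \frac{\|f\|_{L^1(m_T)}}\sigma .
$$
Suppose that $|q_r(\cos\theta)|\le\varphi_r(\theta)$, where
$\varphi_r:[0,\pi]\to[0,\infty)$ is nonincreasing and
$\int_0^{\pi/2}\varphi_r(2\theta)\,d\Lambda(\theta)\le A$; the last condition
holds in particular if $\int_0^\pi\varphi_r\,d\Lambda\le A$. Then
$$
 \sup_r|(f\star^Tq_r)(x)|\le2A\,\CM^T_{\kappa,\mu}f(x),\qquad x\in T^d.
$$
If, moreover, $p\star^Tq_r\to p$ pointwise for all polynomials $p$, then
$f\star^Tq_r\to f$ almost everywhere.
\end{thm}

\begin{proof}
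The first inequality follows from Theorem \ref{thm:maximal} and
\eqref{eq:liftT}. Let $\psi_r(\theta)=\varphi_r(2\theta)$ on $[0,\pi/2]$ and
$\psi_r=0$ on $(\pi/2,\pi]$. Then $\psi_r$ is nonincreasing,
$\int\psi_r\,d\Lambda\le A$, and
$$
 |\widetilde q_r(\cos\theta)|=|q_r(\cos2\theta)|
  \le\psi_r(\theta)+\psi_r(\pi-\theta).
$$
Theorem \ref{thm:ae}(2) and \eqref{eq:even} give the second inequality. Under
the last hypothesis, it follows that for every polynomial $p$
$$
 \limsup_{r\to r_0}|f\star^Tq_r-f|\le|f-p|+2A\,\CM^T_{\kappa,\mu}(f-p).
$$
By the first inequality and the density of polynomials in $L^1(m_T)$, the left
side vanishes almost everywhere.
\end{proof}

With $p_n$ as in Section 2.3 and $\beta=-1/2$, the projection of $f$ onto the
orthogonal polynomials of degree $n$ for $m_T$ is $f\star^T(p_n(1)p_n)$
(\cite{X01b}). By the de la Vall\'ee Poussin means we understand
$f\star^Tq_n$, where $q_n$ is the multiple of $(1+t)^n$ that reproduces
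constants.

\begin{prop}
For $f\in L^1(m_T)$, the $(C,\delta)$ means with $\delta>\lambda$, the Poisson
sums and the de la Vall\'ee Poussin means converge to $f$ almost everywhere on
$T^d$.
\end{prop}

\begin{proof}
We may again assume $\delta\le\lambda+1$. For $\beta=-1/2$ the second term in
\eqref{eq:cesaro} is at most a constant multiple of the first, so Theorem
\ref{thm:simplex} applies with the majorant \eqref{eq:phi}. The Poisson sums
are the Abel means of the expansion, and Ces\`aro summability implies Abel
summability. For the last means take $\varphi_n(\theta)=q_n(\cos\theta)$ and
$A=1/2$. The probability measures
$\widetilde q_n(\cos\theta)\,d\Lambda(\theta)$ concentrate at $0$ and $\pi$,
so \eqref{eq:FH} gives $Y\star\widetilde q_n\to Y$ for $h$-harmonics $Y$ of
even degree. A polynomial on $T^d$ lifts to a finite sum of these, and Theorem
\ref{thm:simplex} applies.
\end{proof}

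\end{document}
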